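\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{here}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Exact limits of the 3-pion Bose-Einstein correlation and the two-component model in pp collisions at 13 TeV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of the 3-pion Bose-Einstein correlation (BEC) that is compatible with a given 2-pion BEC, $8/9\le C_2\le 2$, at any relative momentum. The source may be any mixture of Gaussian event classes with chaotic, coherent and halo parts, where the coherent fraction of each class is common to the three momenta. The weights, shapes and phases are arbitrary. The upper limit is a straight line, the lower limit has three explicit branches, and two classes suffice to attain either limit. The equal-weight ``upper limit'' proposed for the CMS data at 13 TeV lies below the exact \emph{lower} limit whenever $C_2>5/4$. With the published two-component parameters, the 3-pion intercept must lie between 5.2 and 6, rather than near 3. Within the two-component model itself, the unknown weights change it by at most 0.1. We also obtain a lower limit on the coherent fraction that needs no extrapolation to $Q=0$.
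\end{abstract}

%SECTION1-----------------------------------------------------------------------
\section{\label{sec1}Introduction}
This article asks how large and how small the 3-pion Bose-Einstein correlation (BEC) can be once the 2-pion BEC is known. The question comes from the analysis of the CMS data at 13 TeV~\cite{CMS} by Mizoguchi, Matsumoto and Biyajima~\cite{MMB}. Apart from a long-range factor, they describe same-sign pairs by
\begin{equation}
{\rm CF_{II}}=1+\lambda_1E_1+\lambda_2E_2,\qquad E_1=e^{-R_1Q},\quad E_2=e^{-(R_2Q)^2},
\label{eq1}
\end{equation}
with $Q=\sqrt{-(p_1-p_2)^2}$. The weights of the two components were not available, so they took them to be equal. For triplets with $Q_{12}=Q_{23}=Q_{31}=Q$, they proposed the upper limit
\begin{equation}
F_{\rm eq}=1+\frac12\sum_{i=1,2}\left[3\lambda_iE_i+2(\lambda_iE_i)^{3/2}\right].
\label{eq2}
\end{equation}
We replace this estimate by exact upper and lower limits that require no knowledge of the weights.

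We use the standard Gaussian description of identical charged pions~\cite{GL,APW,HZ}, with a halo~\cite{CH}. Final-state interactions and long-range correlations are taken to have been divided out. In one \emph{class} of events, the normalized inclusive densities at momenta $p_1,p_2,p_3$ are the moments of
\begin{equation}
I_j=|\sqrt b+z_j|^2+h_j,\qquad G_{jj}+b+h_j=1\qquad(j=1,2,3).
\label{eq3}
\end{equation}
Here $b\ge0$ is the coherent fraction and $h_j\ge0$ is the halo fraction. The chaotic amplitudes $z_j$ are centered circular complex Gaussian variables with covariance $G_{jk}=\overline{z_jz_k^*}$. The phases of the coherent amplitude have been absorbed in $z_j$, so $G$ is an arbitrary complex positive semidefinite matrix. As in the Glauber-Lachs (GL) and core/halo formulas, $b$ is common to the three momenta. Appendix~\ref{secB} relaxes this condition.

Wick's theorem gives $C_3=\overline{I_1I_2I_3}=1+3x+c$, where
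\begin{align}
x&=\frac13\sum_{j<k}\left[C_2(p_j,p_k)-1\right]=\frac13\sum_{j<k}\left(|G_{jk}|^2+2b\re G_{jk}\right),\label{eq4}\\
c&=2\re(G_{12}G_{23}G_{31})+2b\re(G_{12}G_{23}+G_{23}G_{31}+G_{31}G_{12}).\label{eq5}
\end{align}
A measurement averages over classes and over the triplets in a bin, with the weights of the BEC-free triplet distribution. We allow any probability distribution for this average, call it an \emph{ensemble}, and write
\begin{equation}
X=\langle x\rangle,\qquad K=\langle c\rangle,\qquad F^{(3)}=\langle C_3\rangle=1+3X+K.
\label{eq6}
\end{equation}
This covers the two-component model, any larger number of components, several emitters in one event, and fluctuations of sizes, phases and coherence.

Table~\ref{tab1} lists the closest earlier work. Pl\"umer, Razumov and Weiner~\cite{PRW} proved the limits $2/3\le C_2\le2$ for one pair. Heinz and Zhang~\cite{HZ} showed that $C_3$ contains phases absent from $C_2$. Relations between the two intercepts are known for specified sources~\cite{CH,NS}. The LHCb Collaboration~\cite{LHCb3} and Mizoguchi et al.~\cite{MMB26} have recently fitted 3-pion data with specified exchange functions.

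The purely chaotic case $b=0$ of our problem is mathematically equivalent to a result of Eggeling and Werner~\cite{EW} on separable three-party states. In quantum optics, Ref.~\cite{Hotter} uses convexity to bound the autocorrelations of antibunched Gaussian mixtures, and Ref.~\cite{HS} gives relations among correlations of a single multimode Gaussian state. To our knowledge, the exact range of $F^{(3)}$ in the presence of coherence, phases and event averaging has not been obtained before.

\begin{table}[H]
\centering
\caption{\label{tab1}Earlier relations for Gaussian sources and the present result.}
\vspace{2mm}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
\hline
 & sources & result\\
\hline
Ref.~\cite{PRW} & one class, any phases & limits of $C_2$\\
Refs.~\cite{CH,LHCb3} & one class with coherence and halo & relation between intercepts\\
Refs.~\cite{MMB,MMB26} & two components of specified shape & formulas for $C_3$\\
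Ref.~\cite{EW} & equivalent to any ensemble with $b=0$ & exact range, Eq.~(\ref{eq16})\\
This work & any ensemble, with coherence and phases & exact range, Eqs.~(\ref{eq7})--(\ref{eq10})\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec2} states and derives the limits. Section~\ref{sec3} applies them to the CMS parameters and to the LHCb intercepts, and Section~\ref{sec4} collects our conclusions. Appendix~\ref{secA} contains the minimization needed for the lower limit. Appendix~\ref{secB} treats a momentum-dependent coherent fraction.

%SECTION2-----------------------------------------------------------------------
\section{\label{sec2}Limits of the 3-pion BEC using Eqs.~(\ref{eq3})--(\ref{eq6})}
Our main result is the following.

\medskip\noindent{\bf Theorem.} {\it Every ensemble with $-1/9\le X\le1$ satisfies $L(X)\le F^{(3)}\le U(X)$. The upper limit is
\begin{equation}
U(X)=6-(3+\mu)(1-X),\qquad
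\mu=\min_{0\le\epsilon\le1}\frac{8-6\epsilon^2+7\epsilon^3}{4+4\epsilon-5\epsilon^2}\simeq1.5498 .
\label{eq7}
\end{equation}
With $b_*=\sqrt3\sin20^\circ\simeq0.5924$ and $X_*=1-b_*^2\simeq0.6491$, the lower limit is
\begin{equation}
L(X)=\begin{cases}
6-9(1-X)+4(1-X)^{3/2}, & X_*\le X\le1,\\[1mm]
\frac32+(9-6b_*)\left(X-\frac14\right), & \frac14\le X\le X_*.
\end{cases}
\label{eq8}
\end{equation}
For $-1/9\le X\le1/4$, it is the arc
\begin{gather}
X=\tfrac14+\tfrac43t^2-b^2,\qquad L=\tfrac32+8t^2-b^2\left(\tfrac92+6t-4b\right),\label{eq9}\\
b=2k/D,\qquad t=2k^2/D,\qquad D=3-8k+8k^2,\qquad 0\le k\le\tfrac38 .\label{eq10}
\end{gather}
Every value between $L(X)$ and $U(X)$ occurs for an ensemble whose three pair correlations are equal. Each limit is attained with at most two classes.}
\medskip

For example, $X=1/2$ gives $2.86\le F^{(3)}\le3.73$. The first line of Eq.~(\ref{eq8}) is the familiar relation between the GL intercepts. The theorem shows that it is a lower limit at any $Q$, but only for $X\ge X_*$.

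\paragraph{Reduction to three variables.}
We first show that the point $(x,c)$ of any class is a convex combination of three points of the form
\begin{equation}
x=s^2+\tfrac13d^2-b^2,\qquad c=2s^3-2sd^2-6sb^2+4b^3,
\label{eq11}
\end{equation}
with the same $b$ as the class, and with
\begin{equation}
-\tfrac12\le s\le1,\qquad 0\le d\le1-s,\qquad 0\le b\le\tfrac13(1+2s).
\label{eq12}
\end{equation}

Let $O$ be the off-diagonal part of $G$, and let $e=(1,1,1)^T/\sqrt3$. Equations~(\ref{eq4}) and (\ref{eq5}) can be written as
\begin{equation}
x=\tfrac16\tr O^2+b\,e^\dagger Oe,\qquad
c=\tfrac13\tr O^3+b\left(3e^\dagger O^2e-\tr O^2\right).
\label{eq13}
\end{equation}
The eigenvalues $o_l$ of $O$ sum to zero. They obey $o_l\ge-(1-b)$, because $O+(1-b){\bf 1}=G+{\rm diag}(h_j)$ is positive semidefinite. If $v_l$ are orthonormal eigenvectors, then
\[
e^\dagger O^ne=\sum_l|e^\dagger v_l|^2o_l^n,\qquad \sum_l|e^\dagger v_l|^2=1 .
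\]
Thus $(x,c)$ is a weighted mean of the three points obtained by replacing $e$ by $v_l$ in Eq.~(\ref{eq13}).

For one such point, write $o_l=2a$ and write the other two eigenvalues as $-a\pm d$, with $d\ge0$. Then $\tr O^2=6a^2+2d^2$ and $\frac13\tr O^3=2a(a^2-d^2)$, so
\[
x=a^2+\tfrac13d^2+2ab,\qquad c=2a(a^2-d^2)+b(6a^2-2d^2).
\]
The substitution $s=a+b$ gives Eq.~(\ref{eq11}), and the eigenvalue conditions give Eq.~(\ref{eq12}).

Conversely, every point of the domain (\ref{eq12}) is realized by the class
\[
G_{jj}=1-b,\qquad G_{12}=G_{23}=G_{31}=s-b+id/\sqrt3,\qquad h_j=0 .
\]
Its matrix $O$ has the eigenvalues $2a$ and $-a\pm d$, the first with eigenvector $e$. Its three pair correlations are equal. The allowed region of $(X,K)$ is therefore exactly the convex hull of the points (\ref{eq11}).

We find this hull from its supporting lines. For a slope $6m$, consider
\begin{equation}
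\Phi_m=c-6mx=2s^3-6ms^2-2(s+m)d^2+2b^2\left[2b-3(s-m)\right].
\label{eq14}
\end{equation}
At fixed $s$, the variables $d$ and $b$ separate both in $\Phi_m$ and in the domain.

\paragraph{Upper limit.}
We must show that $c-\mu x\le2-\mu$, so we take $6m=\mu$. The function $\Phi_m$ is linear in $d^2$. Its derivative in $b$ is $12b(b-s+m)$, which can change sign for $b>0$ only from negative to positive. The maximum is therefore reached at endpoints of the ranges of both $d$ and $b$. This leaves the four curves in Table~\ref{tab2}.

\begin{table}[H]
\centering
\caption{\label{tab2}Curves on which $\Phi_m$ can be maximal. In the last two rows, $\epsilon=1-b\in[0,1]$.}
\vspace{2mm}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\hline
$b$ & $d$ & $x$ & $c$ & $(2-c)/(1-x)$\\
\hline
$0$ & $0$ & $s^2$ & $2s^3$ & $2(1+s+s^2)/(1+s)$\\
$0$ & $1-s$ & $\frac14+\frac43(s-\frac14)^2$ & $3x-1$ & $3$\\
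$\frac13(1+2s)$ & $1-s$ & $2\epsilon^2-\epsilon$ & $5\epsilon^3-3\epsilon^2$ & $(2+2\epsilon+5\epsilon^2)/(1+2\epsilon)$\\
$\frac13(1+2s)$ & $0$ & $\frac54\epsilon^2-\epsilon$ & $\frac32\epsilon^2-\frac74\epsilon^3$ & $(8-6\epsilon^2+7\epsilon^3)/(4+4\epsilon-5\epsilon^2)$\\
\hline
\end{tabular}
\end{table}

On these curves $x\le1$, and $x=1$ implies $c=2$. It thus suffices to show that the last column is at least $\mu$. In the first two rows it is at least 2. In the third row it exceeds $7/4$, because $5\epsilon^2-\frac32\epsilon+\frac14>0$. In the fourth row its minimum is $\mu$, by definition.

The derivative of this last ratio has the sign of $-(35\epsilon^4-56\epsilon^3-60\epsilon^2-32\epsilon+32)$. The quartic decreases on $[0,1]$ and vanishes at $\epsilon_0\simeq0.4664$, which gives $\mu\simeq1.5498<7/4$. Hence $K\le2-\mu(1-X)$, which is Eq.~(\ref{eq7}).

Equality holds at $(x,c)=(1,2)$ and at $\epsilon=\epsilon_0$, where $x\simeq-0.194<-1/9$. Mixtures of these two classes attain $U(X)$ over the whole stated range.

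\paragraph{Lower limit.}
In Appendix~\ref{secA}, we prove that the minimum of $\Phi_m$ on the domain (\ref{eq12}) is attained at $d=1-s$ and
\begin{equation}
(s,b)=\begin{cases}
(1,\ 1-m), & 1-b_*\le m\le1,\\
(\frac14,\ 0), & \frac14\le m\le1-b_*,\\
(\frac14+t,\ 2k/D), & -\frac16\le m=\frac12-\frac3{4D}\le\frac14,
\end{cases}
\label{eq15}
\end{equation}
with $t$ and $D$ as in Eq.~(\ref{eq10}). Every ensemble obeys $K-6mX\ge\min\Phi_m$. Each minimizer therefore has the smallest possible $F^{(3)}$ at its own value of $X$.

The first family gives $X=1-b^2$ and $F^{(3)}=6-9b^2+4b^3$ for $0\le b\le b_*$. This is the first line of Eq.~(\ref{eq8}). The second point has $(X,F^{(3)})=(\frac14,\frac32)$. At $m=1-b_*$, both it and the endpoint $b=b_*$ are minimizers, and their mixtures give the second line of Eq.~(\ref{eq8}). The third family gives Eq.~(\ref{eq9}), along which $X$ runs continuously from $1/4$ at $k=0$ to $-1/9$ at $k=3/8$.

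Finally, mixing ensembles that attain $L(X)$ and $U(X)$ gives every intermediate value. This completes the proof of the theorem.

\paragraph{Chaotic sources and a test of coherence.}
For $b=0$, Eq.~(\ref{eq11}) is linear in $d^2$, so the region is the convex hull of the first two curves in Table~\ref{tab2}. Both obey $\max(-x,3x-1)\le c\le2x$, and they contain the three vertices of this triangle. Thus
\begin{equation}
\max(1+2X,\ 6X)\le F^{(3)}\le1+5X\qquad(b=0),
\label{eq16}
\end{equation}
which is the triangle of Ref.~\cite{EW} in our variables.

With coherence, $F^{(3)}$ can fall below $6X$. For the points (\ref{eq11}), we have
\[
6x-C_3=-(1+2s)\left[(1-s)^2-d^2\right]+b^2(6s-3-4b)\le b^2(3-4b)\le\tfrac9{16}\,b .
\]
The reduction above preserves $b$, so averaging gives
\begin{equation}
\langle b\rangle\ge\frac{16}9\left(6X-F^{(3)}\right).
\label{eq17}
\end{equation}
Equality holds for $s=1$, $b=3/8$, so the constant is optimal. Equation~(\ref{eq17}) can be used in any single bin. It needs no source shape, halo correction or extrapolation to $Q=0$.

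%SECTION3-----------------------------------------------------------------------
\section{\label{sec3}Application to the two-component model at 13 TeV}
We now set $X=\lambda_1E_1+\lambda_2E_2$ for triplets with $Q_{12}=Q_{23}=Q_{31}=Q$. This identification assumes that the triplet weights reproduce the measured pair correlation. It holds, for example, if the classes in a multiplicity interval have equal yields and spectra, and their correlations depend only on $Q$. We return to this assumption below.

\paragraph{The equal-weight formula.}
Since $\sum_i(\lambda_iE_i)^{3/2}\le X^{3/2}$, Eq.~(\ref{eq2}) obeys
\[
F_{\rm eq}\le1+\tfrac32X+X^{3/2}.
\]
The right side equals $L(1/4)=3/2$ at $X=1/4$, and its slope is at most 3. The slope of $L$ is at least $9-6b_*>5.4$ for $X>1/4$. Hence
\begin{equation}
F_{\rm eq}<L(X)\qquad\mbox{whenever}\quad{\rm CF_{II}}>5/4 .
\label{eq18}
\end{equation}
In this region, no ensemble reproduces Eq.~(\ref{eq1}) and also respects Eq.~(\ref{eq2}) as an upper limit. The reason is that the fitted $\lambda_i$ already contain the weights, and Eq.~(\ref{eq2}) applies a weight a second time.

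\paragraph{Range within the two-component model.}
Take two chaotic classes with weights $w_i$, core fractions $f_i\le1$ and $G_{jk}=f_i\sqrt{E_i}$ for $j\ne k$. Any remaining events are uncorrelated. Then $\lambda_i=w_if_i^2$, and with $y_i=\lambda_iE_i$ we have
\begin{equation}
K=2\sum_i\lambda_if_iE_i^{3/2}=2\sum_i\frac{y_i^{3/2}}{\sqrt{w_i}},\qquad w_i\ge\lambda_i,\quad w_1+w_2\le1 .
\label{eq19}
\end{equation}
This decreases with each $w_i$, so its maximum is at $w_i=\lambda_i$. Its minimum is on the line $w_2=1-w_1$, where it is convex in $w_1$ and stationary at $w_1=y_1/X$. Let $w$ be the point of $[\lambda_1,1-\lambda_2]$ nearest to $y_1/X$. The exact range is then
\begin{equation}
1+3X+\frac{2y_1^{3/2}}{\sqrt w}+\frac{2y_2^{3/2}}{\sqrt{1-w}}\ \le\ F^{(3)}\ \le\ 1+3X+2\lambda_1E_1^{3/2}+2\lambda_2E_2^{3/2}.
\label{eq20}
\end{equation}
For $\lambda_1+\lambda_2=1$, the two ends coincide and the prediction is unique. Equal weights are excluded, since $w_1\ge\lambda_1\ge0.68$ in all six intervals.

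Table~\ref{tab3} evaluates the formulas with the constrained fits of Ref.~\cite{MMB}. The general limits put the intercept between 5.2 and 6, and the range (\ref{eq20}) has a width of at most 0.1 in every entry.

\begin{table}[H]
\centering
\caption{\label{tab3}The 3-pion BEC from the central values of Ref.~\cite{MMB}, with $\hbar c=0.19733$ GeV\,fm. Uncertainties of the fits are not propagated.}
\vspace{2mm}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccccccccc}
\hline
$N_{\rm trk}^{\rm offline}$ & $R_1$ (fm) & $R_2$ (fm) & $\lambda_1$ & $\lambda_2$ & $X$ & Eq.~(\ref{eq2}) & Eq.~(\ref{eq20}) & $L$ to $U$\\
\hline
\multicolumn{9}{l}{$Q=0$}\\
0--4     & 1.57 & 0.51 & 0.680 & 0.320 & 1     & 3.24 & 6 & 6\\
10--12   & 2.40 & 0.39 & 0.865 & 0.135 & 1     & 3.35 & 6 & 6\\
31--33   & 3.37 & 0.48 & 0.910 & 0.090 & 1     & 3.40 & 6 & 6\\
80--84   & 3.76 & 0.49 & 0.866 & 0.061 & 0.927 & 3.21 & 5.57--5.64 & 5.42--5.67\\
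105--109 & 4.02 & 0.57 & 0.867 & 0.050 & 0.917 & 3.19 & 5.51--5.59 & 5.35--5.62\\
130--250 & 3.79 & 0.46 & 0.857 & 0.040 & 0.897 & 3.15 & 5.39--5.49 & 5.21--5.53\\
\hline
\multicolumn{9}{l}{$Q=0.05$ GeV, with the same parameters}\\
0--4     & & & & & 0.772 & 2.64 & 4.69 & 4.38--4.96\\
10--12   & & & & & 0.605 & 2.28 & 3.77 & 3.43--4.20\\
31--33   & & & & & 0.476 & 1.98 & 3.11 & 2.73--3.62\\
80--84   & & & & & 0.394 & 1.80 & 2.68--2.72 & 2.28--3.24\\
105--109 & & & & & 0.362 & 1.73 & 2.52--2.56 & 2.11--3.10\\
130--250 & & & & & 0.367 & 1.75 & 2.55--2.59 & 2.14--3.12\\
\hline
\end{tabular}
\end{table}

Equation~(\ref{eq19}) is linear in $f_1$ and $f_2$. Measurements of $K$ at two values of $Q$ with different $E_1/E_2$ therefore determine $w_i=\lambda_i/f_i^2$, without use of the multiplicity distribution.

\paragraph{Unequal pair and triplet weights.}
If the classes have different yields, the theorem still holds, with $X$ averaged using the triplet weights. Suppose that the normalized triplet weights are at most $\eta$ times the pair weights. Since $1-x\ge0$, we have
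\[
1-X\le\eta\,(2-{\rm CF_{II}}).
\]
The function $L$ is increasing, so a lower limit follows. Even for $\eta=2$, all six intercepts must exceed 4.5.

\paragraph{The LHCb intercepts.}
At 7 TeV, LHCb reports the central values $X=0.72,\ 0.63,\ 0.57$~\cite{LHCb2} and $F^{(3)}=4.37,\ 3.80,\ 3.46$~\cite{LHCb3}. Their ratio $\kappa_3=K/(2X^{3/2})=0.99,\ 0.91,\ 0.87$ was discussed as a possible, though inconclusive, sign of coherence. All three points lie inside the chaotic triangle (\ref{eq16}), since $6X=4.32,\ 3.78,\ 3.42$.

A simple chaotic example comes close to these values. Take two emitters with fractions $f$ and $1-f$, in the spirit of Ref.~\cite{Khoze}, whose separation is too large to be resolved. At the smallest resolved $Q$, they give $G_{jk}=f+(1-f)e^{i(\theta_j-\theta_k)}$ with independent uniform phases. Then $X=f^2+(1-f)^2$ and $K=3X-1$, so the three values of $X$ give $\kappa_3=0.95,\ 0.89,\ 0.82$. An extrapolated $\kappa_3<1$ is thus not by itself evidence of coherence, whereas $F^{(3)}<6X$ would be.

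%SECTION4-----------------------------------------------------------------------
\section{\label{sec4}Concluding remarks}
\begin{description}
\item[C1)] Equations~(\ref{eq7})--(\ref{eq10}) give the exact range of the 3-pion BEC at a given 2-pion BEC. The limits hold for any weights, shapes and phases, and for any binning of the triplets.

\item[C2)] Equation~(\ref{eq2}) is not an upper limit. For ${\rm CF_{II}}>5/4$, it lies below every allowed value. Equation~(\ref{eq20}) replaces it within the two-component model.

\item[C3)] A future CMS measurement would have three distinct readings. A value outside the range (\ref{eq20}) would exclude the two-component model with real amplitudes. A value outside the range (\ref{eq16}) would exclude all chaotic ensembles. A value outside $[L,U]$ would exclude all ensembles of the form (\ref{eq3}). Each comparison requires $X$ with the triplet weights.

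\item[C4)] The limits are attained at each $Q$ separately. We do not claim that one ensemble attains them at all $Q$ while reproducing Eq.~(\ref{eq1}).

\item[C5)] We have not refitted the 2-pion data, and the entries at $Q=0$ inherit the extrapolation and the constraint $\lambda_1+\lambda_2\le1$ of Ref.~\cite{MMB}. The Gaussian description is an assumption, and it is least secure in the lowest multiplicity intervals.

\item[C6)] For a momentum-dependent coherent fraction, Appendix~\ref{secB} proves the exact lower limit for $X\ge3/4$ and bounds the correction to the other limits. Whether that correction vanishes remains open.
\end{description}

%APPENDIX A---------------------------------------------------------------------
\appendix
\section{\label{secA}Minimization of Eq.~(\ref{eq14})}
Let $-1/6\le m\le1$, and write $u_+=\max(u,0)$. For $b\ge0$, we have
\[
2b^3-3ub^2\ge-u_+^3,
\]
with equality at $b=u_+$. This is clear for $u\le0$. For $u>0$, the difference of the two sides is $(b-u)^2(2b+u)$. Define
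\begin{equation}
g_m(s)=4(1-2m)\left(s-\tfrac14\right)^2-\tfrac14(1+6m)-2(s-m)_+^3 .
\label{eqA1}
\end{equation}
We first show that $\Phi_m\ge\min g_m$, where the minimum is over $-\frac12\le s\le1$.

If $s\ge-m$, the coefficient of $d^2$ in Eq.~(\ref{eq14}) is nonpositive. Hence $\Phi_m\ge g_m(s)$, with equality at $d=1-s$ and $b=(s-m)_+$.

If $s<-m$, then $\Phi_m\ge2s^3-6ms^2-2(s-m)_+^3$, and there are two cases. For $s\le m$, we have $s<0$ and
\[
2s^3-6ms^2+\tfrac14(1+6m)=\tfrac14(1+2s)\left[4s^2+(1+6m)(1-2s)\right]\ge0 .
\]
Thus $\Phi_m\ge-\frac14(1+6m)\ge g_m(\frac14)$. For $m<s<-m$, we have $-\frac16\le m<0$ and
\[
\Phi_m\ge2m^3-6sm^2\ge-8|m|^3\ge-2\left(\tfrac14+|m|\right)^3\ge g_m(\tfrac14).
\]
This proves $\Phi_m\ge\min g_m$. It remains to minimize $g_m$ and to check that equality is allowed.

For $m\ge1/2$, the function $g_m$ is concave and $g_m(1)\le g_m(-\frac12)$. Its minimum is at $s=1$.

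For $m<1/2$, the derivative
\[
g_m'(s)=8(1-2m)\left(s-\tfrac14\right)-6(s-m)_+^2
\]
is concave and is negative at $s=-1/2$. Therefore $g_m$ has at most one interior local minimum. Its global minimum is either there or at $s=1$.

For $1/4\le m<1/2$, the local minimum is at $s=1/4$. With $\beta=1-m$, we find
\[
g_m(1)-g_m(\tfrac14)=-\tfrac14\left(8\beta^3-18\beta+9\right).
\]
The cubic decreases on $[\frac12,\frac34]$. It vanishes at $\beta=b_*$, because $\sin60^\circ=3\sin20^\circ-4\sin^320^\circ$. The minimum is thus at $s=1$ for $m\ge1-b_*$, and at $s=1/4$ for $1/4\le m\le1-b_*$. The corresponding values $b=1-m$ and $b=0$ satisfy Eq.~(\ref{eq12}).

For $-1/6\le m\le1/4$, we have
\[
g_m(1)-g_m(\tfrac12)=\tfrac14\left(1+2m-12m^2\right)>0,
\]
so the global minimum is the interior one. As $k$ increases from 0 to $3/8$, $D$ decreases from 3 to $9/8$, and $m=\frac12-\frac3{4D}$ covers this interval. At $s=\frac14+2k^2/D\le\frac12$, direct substitution gives
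\[
s-m=\frac{2k}D,\qquad g_m'(s)=0,\qquad g_m''(s)=\frac{12(1-2k)}D>0 .
\]
This is therefore the minimum. The value $b=2k/D$ is allowed, because
\[
1+2s-3b=\frac{(3-8k)(3-4k)}{2D}\ge0 .
\]

In all cases the minimizer has $s\ge1/4>-m$, so $\Phi_m=g_m(s)$ there. This proves Eq.~(\ref{eq15}).

%APPENDIX B---------------------------------------------------------------------
\section{\label{secB}Limits for a momentum-dependent coherent fraction}
Let the coherent fraction at $p_j$ be $b_j=\beta_j^2$, with $\beta_j\ge0$. In Eqs.~(\ref{eq4}) and (\ref{eq5}), the terms $bG_{jk}$ and $bG_{jl}G_{lk}$ become $\beta_j\beta_kG_{jk}$ and $\beta_j\beta_kG_{jl}G_{lk}$. We show that, for arbitrary $b_j$,
\begin{equation}
F^{(3)}\ge L(X)\quad\mbox{for }X\ge\tfrac34,\qquad\qquad F^{(3)}\ge6X-\tfrac14\quad\mbox{for all }X .
\label{eqB1}
\end{equation}
The second inequality already puts $F^{(3)}$ above $F_{\rm eq}$ for $X\ge0.32$, which covers every entry of Table~\ref{tab3}.

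The matrix $\rho=G+\beta\beta^T+{\rm diag}(h_j)$ is positive semidefinite and has unit diagonal. Put
\[
S=\sum_{j<k}|\rho_{jk}|^2\le3,\qquad \tau_1=\beta_2\beta_3,\quad\tau_2=\beta_3\beta_1,\quad\tau_3=\beta_1\beta_2 .
\]
Expanding $\rho_{12}\rho_{23}\rho_{31}$ and using $\det\rho=1-S+2\re(\rho_{12}\rho_{23}\rho_{31})$, we obtain
\[
3x=S-\sum_j\tau_j^2,\qquad
c=\det\rho+S-1-2\sum_{j<k}\tau_j\tau_k\re\rho_{jk}+4\tau_1\tau_2\tau_3 .
\]
For $1/2\le m\le1$, the conditions $\det\rho\ge0$, $S\le3$ and $\re\rho_{jk}\le1$ give
\[
c-6mx\ge2-6m+\Psi,\qquad
\Psi=2m\sum_j\tau_j^2-2\sum_{j<k}\tau_j\tau_k+4\tau_1\tau_2\tau_3 .
\]
Write $\tau_{1,2}=u\pm v$, where $0\le u\le1$. Then
\[
\Psi=(4m+2-4\tau_3)v^2+(4m-2)u^2+2m\tau_3^2-4u(1-u)\tau_3 .
\]
The first term is nonnegative, because $\tau_3\le1$. Dropping it and minimizing the rest over $\tau_3$, we find
\begin{align*}
\Psi+2(1-m)^3&\ge(4m-2)u^2-\frac{2u^2(1-u)^2}m+2(1-m)^3\\
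&=\frac2m(u+m-1)^2\left[m(1-m)+u(2m-u)\right]\ge0 .
\end{align*}
Hence every ensemble satisfies $K\ge6mX+2m^3-6m^2$. The choices $m=1-\sqrt{1-X}$ and $m=1/2$ give the two parts of Eq.~(\ref{eqB1}).

The remaining limits are stable under a small variation of the coherent fraction. Put $\Delta b=\max_jb_j-\min_jb_j$. Compare a class with the one that has the same off-diagonal $G_{jk}$, the common value $b=\min_jb_j$ and $G_{jj}=1-b$. The latter class is admissible, since its diagonal has only increased.

Because $|G_{jk}|\le1$ and $0\le\beta_j\beta_k-b\le\Delta b$, the two values of $x$ differ by at most $2\Delta b$, and those of $c$ by at most $6\Delta b$. The supporting lines for $U$, and for $L$ at $X\le3/4$, have $|6m|\le3$. Together with Eq.~(\ref{eqB1}), this gives
\begin{equation}
L(X)-12\langle\Delta b\rangle\le F^{(3)}\le U(X)+12\langle\Delta b\rangle\qquad\left(-\tfrac19\le X\le1\right).
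\label{eqB2}
\end{equation}

%BIBLIOGRAPHY-------------------------------------------------------------------
\end{document}
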